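\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathcal L}

\title{The least LYM weight of a maximal antichain\\ with restricted set sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horn, Paprzycki and Walsh recently studied how small the LYM weight of a maximal antichain in $2^{[n]}$ can be when the sizes of its members are restricted. We determine the logarithm of this minimum asymptotically in two regimes in which they gave lower bounds. If all members have size at most $K$, where $K\to\infty$ and $K=o(n)$, then the minimum is
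\[
2^{-K+(1+o(1))K/\log_2(n/K)+O(\log K)}.
\]
If all sizes are within $d$ of $n/2$, where $n$ is even and $1\le d=o(n)$, then it is $(d/n)^{(1+o(1))d}$.

For members of size at most $n/2$, we improve their upper bound from about $0.8959^n$ to $0.7995^n$; the known lower bound is about $0.7593^n$. The antichains are obtained by truncating a union of independent random families defined by linear spans over a finite field.
\end{abstract}

\section{Introduction}

The \emph{LYM weight} of a family $\F\subseteq2^{[n]}$ is
\[
L(\F):=\sum_{A\in\F}\binom n{|A|}^{-1}.
\]
If $\F$ is an antichain, this is the probability that a uniformly random maximal chain meets $\F$. Hence $L(\F)\le1$, which is Lubell's proof~\cite{Lubell} of Sperner's theorem.

Horn, Paprzycki and Walsh~\cite{HPW} asked the opposite question: how small can $L(\F)$ be if $\F$ is a \emph{maximal} antichain, so that every subset of $[n]$ is comparable with a member of $\F$? They proved a lower bound of $2^{-n/2+o(n)}$. They also showed that a family considered earlier by Duffus, Sands and Winkler~\cite{DSW} has weight $(4/5)^{n+o(n)}$. The members of that family have sizes about $n/5$ and $4n/5$, and much of~\cite{HPW} concerns what happens when such a spread is not allowed. For $0\le a\le b\le n$, let $\LL(n;a,b)$ be the least weight of a maximal antichain of $2^{[n]}$ all of whose members have size between $a$ and $b$.

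\begin{problem}[see~\cite{HPW}]\label{prob}
Estimate $\LL(n;a,b)$, in particular for members of bounded size and for members in a band around the middle layer.
\end{problem}

The results of~\cite[Proposition 4.5 and Theorem 4.10]{HPW} on these two cases are the lower bounds
\begin{equation}\label{eq:old}
\LL(n;0,K)\ge\binom K{\lfloor K/2\rfloor}^{-1},
\qquad
\LL\Bigl(n;\frac n2-d,\frac n2+d\Bigr)\ge\binom{n/2}{d}^{-1},
\end{equation}
the second for even $n$ and $d\le n/4$. Their summary~\cite[Table 1]{HPW} lists no upper bound in either case. Earlier work dealt with two consecutive layers; see Griggs, Hartmann, Kalinowski, Leck and Roberts~\cite{GHKLR}.

Our first result settles the case of bounded size asymptotically.

\begin{theorem}\label{thm:small}
Let $K\ge1$ and $n\ge256K$, and put $\ell:=\log_2(n/K)$. Then
\[
\frac12\cdot 2^{-K+K/(\ell+\log_2\ell+4)}
\le\LL(n;0,K)\le
6K^2\cdot2^{-K+K/(\ell-1)}.
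\]
In particular, if $K\to\infty$ and $K=o(n)$, then
\[
\log_2\frac1{\LL(n;0,K)}=K-(1+o(1))\frac K{\log_2(n/K)}+O(\log K).
\]
\end{theorem}

Thus the first bound in~\eqref{eq:old} has the right exponential rate throughout the sublinear range. The lower bound in Theorem~\ref{thm:small} is an optimization of the counting argument of~\cite{HPW}, and the new part is the matching construction.

The second bound in~\eqref{eq:old} is also asymptotically sharp in the exponent, for every band of sublinear width.

\begin{theorem}\label{thm:band}
Let $n,j,d$ be integers with $n/4\le j\le3n/4$ and $1\le d\le n/100$, and put $t:=n/d$. Then
\[
\left(\frac1{et}\right)^d\le\LL(n;j-d,j+d)\le3\left(\frac{10\ln t}{t}\right)^d.
\]
In particular, $\LL(n;j-d,j+d)=(d/n)^{(1+o(1))d}$ whenever $d=o(n)$.
\end{theorem}

For antichains on or below the middle layer, it is shown in~\cite[Theorem 4.13 and Corollary 5.5]{HPW} that the least weight is exponentially small, with base between approximately $0.7593$ and $0.8959$. We do not determine this base, but we close more than two thirds of the gap.

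\begin{theorem}\label{thm:half}
We have $\LL(n;0,\lfloor n/2\rfloor)\le2^{-0.323n+o(n)}$. In particular, $\LL(n;0,\lfloor n/2\rfloor)\le0.7995^n$ for all sufficiently large $n$.
\end{theorem}

All three upper bounds come from one construction. An increasing family $\U$ gives a maximal antichain in any prescribed band. Its members are minimal members of $\U$, maximal non-members of $\U$, and sets in the two end layers of the band. We choose $\U$ at random so that each fixed set is unlikely to be of any of these kinds. Every outcome is a maximal antichain, so only the expected weight has to be estimated.

The basic choice is to give each element of $[n]$ a random vector in $\FF_q^r$ and to take the sets whose vectors span a fixed target vector. For Theorem~\ref{thm:band}, one such family over a large field is enough. Theorem~\ref{thm:small} needs the binary field, for which the minimal members have expected density at most $2^{-r}$ in each layer. However, a proportion of about $2^{r-K}$ of the $K$-sets then lie outside the family, and balancing the two terms gives only $2^{-K/2}$. We therefore take a union of $m$ independent binary families. This multiplies the first term by $m$ and raises the second to the power $m$. The cost is that maximal non-members begin to appear inside the band. Controlling them limits $m$ to about $\log_2(n/K)$, and this accounts for the second term in Theorem~\ref{thm:small}. For Theorem~\ref{thm:half} we use different dimensions, so that each further family takes effect only when non-members have become rare enough.

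Families defined by spanning a target vector are classical. They are matroid ports~\cite{Lehman}, and they appear as monotone span programs~\cite{KW} and as access structures of linear secret sharing schemes~\cite{Massey}. When $n$ is very large compared with $K$, Problem~\ref{prob} is related to the construction of sparse Tur\'an systems; see Frankl and R\"odl~\cite{FR} and Pikhurko~\cite{Pikhurko}. In that problem one counts only the sets that generate $\U$, whereas here the maximal non-members have to be counted as well.

\medskip\noindent\emph{Further results.}
In the last section we give an explicit maximal antichain with exactly two set sizes and weight at most $0.755^n$. The previous bound for this class was $(4/5)^{n+o(n)}$~\cite{HPW}.

\medskip\noindent\emph{Organization.}
Section~\ref{sec:pre} fixes notation and recalls the counting bound. Section~\ref{sec:small} describes the construction and proves Theorem~\ref{thm:small}. Theorems~\ref{thm:band} and~\ref{thm:half} are proved in Section~\ref{sec:other}. Section~\ref{sec:end} contains the example with two sizes and some open questions.

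\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notation}

A family $\U\subseteq2^{[n]}$ is \emph{increasing} if it is closed under taking supersets. We put $\U^c:=2^{[n]}\setminus\U$. For any family $\F$, we write $\min\F$ and $\max\F$ for its minimal and maximal members under inclusion, and
\[
\delta_k(\F):=\Bigl|\F\cap\binom{[n]}k\Bigr|\Big/\binom nk
\]
for its density in layer $k$. Thus $L(\F)=\sum_k\delta_k(\F)$. We use $x_+:=\max\{x,0\}$ and the standard estimate $\binom nd\le(en/d)^d$.

\subsection{The counting bound}

All our lower bounds follow from~\cite[Corollary 4.2]{HPW}. We include the short proof.

\begin{lemma}[\cite{HPW}]\label{lem:count}
For $0\le j,k\le n$, let
\[
w_j(k):=\begin{cases}\binom jk,&k\le j,\\[1mm] \binom{n-j}{k-j},&k>j.\end{cases}
\]
Then $\LL(n;a,b)\ge1/\max_{a\le k\le b}w_j(k)$ for every $j$.
\end{lemma}

\begin{proof}
Let $\F$ be a maximal antichain with all sizes in $[a,b]$. Take a uniformly random maximal chain and condition on its member $X$ of size $j$. Some $A\in\F$ is comparable with $X$, and the chain passes through $A$ with conditional probability $1/w_j(|A|)$. Averaging over $X$ gives the required lower bound on the probability that the chain meets $\F$, which is $L(\F)$.
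\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

\subsection{The truncation lemma}

We first turn an arbitrary increasing family into a maximal antichain inside a given band.

\begin{lemma}\label{lem:trunc}
Let $0\le a\le b\le n$, and let $\U\subseteq2^{[n]}$ be increasing. Then
\begin{equation}\label{eq:trunc}
\LL(n;a,b)\le\delta_a(\U)+\delta_b(\U^c)
+\sum_{k=a+1}^b\delta_k(\min\U)+\sum_{k=a}^{b-1}\delta_k(\max\U^c).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R:=\{X\subseteq[n]:a\le|X|\le b\}$, and put
\[
\A:=\min(\mathcal R\cap\U),\qquad \B:=\max(\mathcal R\setminus\U).
\]
Let $\F$ consist of $\A$ together with those members of $\B$ that are contained in no member of $\A$. Both $\A$ and $\B$ are antichains. No member of $\A$ is contained in a member of $\B$, because $\U$ is increasing. Hence $\F$ is an antichain, and it lies in $\mathcal R$.

We check that $\F$ is maximal in $2^{[n]}$. Each set in $\mathcal R\cap\U$ contains a member of $\A$. Each set in $\mathcal R\setminus\U$ is contained in a member of $\B$, and therefore in a member of $\F$. This deals with the sets in $\mathcal R$. Suppose that $|X|<a$, and choose $Y\supseteq X$ of size $a$. If $Y\in\U$, then $Y\in\A$. Otherwise $Y$ is contained in a member of $\F$, as we just saw. In both cases $X$ is contained in a member of $\F$. Suppose next that $|X|>b$, and choose $Y\subseteq X$ of size $b$. If $Y\in\U$, then $Y$ contains a member of $\A$. Otherwise $Y\in\B$, and $Y\in\F$ because no member of $\A$ has size greater than $b$. In both cases $X$ contains a member of $\F$.

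Finally, a member of $\A$ of size greater than $a$ belongs to $\min\U$, and a member of $\B$ of size less than $b$ belongs to $\max\U^c$. So the right-hand side of~\eqref{eq:trunc} is at least $L(\A)+L(\B)\ge L(\F)$.
\end{proof}

\subsection{Unions of random span families}

The next lemma bounds the expectation of every term in~\eqref{eq:trunc}.

\begin{lemma}\label{lem:span}
Let $q$ be a prime power, and let $r_1,\dots,r_m$ be positive integers. There is a random increasing family $\U\subseteq2^{[n]}$ such that every $X\subseteq[n]$ of size $k$ satisfies the following.
\begin{itemize}
\item[(i)] $\PP(X\in\U)\le\sum_{s=1}^m(q^k-1)q^{-r_s}$.
\item[(ii)] $\PP(X\notin\U)\le\prod_{s=1}^mq^{-(k+1-r_s)_+}$.
\item[(iii)] $\PP(X\in\min\U)\le\sum_{s=1}^m(1-1/q)^{r_s}$.
\item[(iv)] With $\theta_s:=(q-1)q^{-\max\{1,\,r_s-k\}}$,
\[
\PP(X\in\max\U^c)\le\PP(X\notin\U)\Bigl(1-\prod_{s=1}^m(1-\theta_s)\Bigr)^{n-k}\le(1-q^{-m})^{n-k}.
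\]
\end{itemize}
\end{lemma}

\begin{proof}
For each $s\in[m]$ fix a nonzero vector $z_s\in\FF_q^{r_s}$. Choose vectors $v_{s,i}\in\FF_q^{r_s}$, for $s\in[m]$ and $i\in[n]$, uniformly and independently. Let $V_s(X)$ be the span of $\{v_{s,i}:i\in X\}$, and define
\[
\U:=\{X\subseteq[n]:z_s\in V_s(X)\text{ for some }s\in[m]\}.
\]
This family is increasing.

For fixed coefficients $(c_i)_{i\in X}$, not all zero, the vector $\sum_{i\in X}c_iv_{s,i}$ is uniform. So it equals $z_s$ with probability $q^{-r_s}$. A union bound over $s$ and the coefficients gives (i).

If $z_s\notin V_s(X)$, then some linear functional takes the value $1$ on $z_s$ and vanishes on $V_s(X)$. There are $q^{r_s-1}$ functionals with value $1$ on $z_s$, and each vanishes on $V_s(X)$ with probability $q^{-k}$. Thus $\PP(z_s\notin V_s(X))\le\min\{1,q^{r_s-1-k}\}$. Independence over $s$ gives (ii).

Suppose that $X\in\min\U$, and choose $s$ with $z_s\in V_s(X)$. By minimality, the vectors $v_{s,i}$ with $i\in X$ are linearly independent, and $z_s$ is a combination of them with all coefficients nonzero. In particular $1\le k\le r_s$. For a given $s$, this has probability at most $(q-1)^kq^{-r_s}\le(1-1/q)^{r_s}$. This proves (iii).

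For (iv), reveal all the vectors indexed by elements of $X$, and suppose that $X\notin\U$. Then $\dim V_s(X)\le\min\{k,r_s-1\}$ for each $s$. For $i\notin X$, we have $z_s\in V_s(X\cup\{i\})$ if and only if
\[
v_{s,i}\in\bigl(V_s(X)+\FF_qz_s\bigr)\setminus V_s(X).
\]
This event has conditional probability $(q-1)q^{\dim V_s(X)-r_s}\le\theta_s$, and these events are independent over all pairs $(s,i)$ with $i\notin X$. The set $X$ is a maximal non-member only if, for every $i\notin X$, at least one of the $m$ events occurs. This gives the first inequality in (iv). The second follows from $1-\theta_s\ge1/q$.
\end{proof}

\subsection{Proof of the two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We begin with the upper bound. Set
\[
m:=\min\Bigl\{K,\Bigl\lfloor\log_2\frac{n-K}K\Bigr\rfloor\Bigr\},\qquad
R:=K-\frac K{m+1},\qquad r:=\lceil R\rceil .
\]
Take $\U$ from Lemma~\ref{lem:span} with $q=2$ and $r_1=\dots=r_m=r$, and take expectations in~\eqref{eq:trunc} with $a=0$ and $b=K$.

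The first term vanishes by (i). Since $K+1-r>K/(m+1)$, part (ii) bounds the second term by $2^{-mK/(m+1)}=2^{-R}$. By (iii), the third term is at most $Km2^{-r}\le K^22^{-R}$. Since $(n-K)2^{-m}\ge K$, part (iv) bounds the fourth term by
\[
K(1-2^{-m})^{n-K}\le Ke^{-K}\le K2^{-R}.
\]
Hence
\[
\LL(n;0,K)\le(1+K^2+K)2^{-R}\le3K^2\cdot2^{-K+K/(m+1)}.
\]
If $m=K$, then $K/(m+1)<1$. Otherwise $m+1>\log_2(n/K-1)\ge\ell-1$. In both cases $K/(m+1)\le1+K/(\ell-1)$, and the upper bound follows.

For the lower bound, set
\[
\ell':=\ell+\log_2\ell+4,\qquad D:=K/\ell',\qquad j:=K-\lfloor D\rfloor .
\]
As $\ell\ge8$, we have $\ell'\le2\ell$. If $k\le j$, then $w_j(k)\le2^j$. If $j<k\le K$, then $1\le k-j\le D$. The function $x\mapsto(en/x)^x$ is increasing on $(0,n]$, so
\[
w_j(k)\le\binom n{k-j}\le\Bigl(\frac{en}D\Bigr)^D
=2^{D(\ell+\log_2(e\ell'))}\le2^{D(\ell+\log_2\ell+3)}=2^{K-D}\le2^j.
\]
Lemma~\ref{lem:count} now gives $\LL(n;0,K)\ge2^{-j}\ge\frac12\cdot2^{-K+D}$, as required.
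\end{proof}

\section{Proofs of Theorems~\ref{thm:band} and~\ref{thm:half}}\label{sec:other}

\subsection{Narrow bands}

Here we use a single span family. Its dimension is the centre of the band, and the field is large.

\begin{proof}[Proof of Theorem~\ref{thm:band}]
If $|k-j|\le d$, then $w_j(k)\le\binom nd\le(et)^d$. So the lower bound follows from Lemma~\ref{lem:count}.

Since $t\ge100$, we have $t/(5\ln t)>4$. Hence there is a power of two $q\ge4$ with
\[
\frac t{10\ln t}<q\le\frac t{5\ln t}.
\]
Apply Lemma~\ref{lem:span} with $m=1$ and $r_1=j$, and take expectations in~\eqref{eq:trunc} with $a=j-d$ and $b=j+d$. By (i) and (ii), each of the first two terms is at most $q^{-d}$. We have $j\ge n/5$, and $n-k\ge n/4-d\ge n/5$ for all $k\le j+d$. Thus, by (iii) and (iv), each of the remaining $4d$ terms is at most
\[
(1-1/q)^{n/5}\le e^{-n/(5q)}\le e^{-d\ln t}=t^{-d}.
\]
Using $4d\le(10\ln t)^d$, we obtain
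\[
\LL(n;j-d,j+d)\le2q^{-d}+4d\,t^{-d}\le3\Bigl(\frac{10\ln t}t\Bigr)^d. \qedhere
\]
\end{proof}

\subsection{Antichains below the middle layer}

When $K=n/2$, equal dimensions produce too many maximal non-members. We stagger the dimensions and use the first inequality in Lemma~\ref{lem:span}(iv).

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let
\[
(\rho_1,\rho_2,\rho_3,\rho_4):=(0.323,\ 0.395,\ 0.470,\ 0.488),
\qquad g(x):=\sum_{s=1}^4(x-\rho_s)_+ .
\]
Take $\U$ from Lemma~\ref{lem:span} with $q=2$, $m=4$ and $r_s:=\lceil\rho_sn\rceil$. We apply~\eqref{eq:trunc} with $a=0$ and $b=\lfloor n/2\rfloor$. There are at most $n+2$ terms, so it suffices to bound the expectation of each of them by $2^{-0.323n+o(n)}$, uniformly in the layer.

We have $\delta_0(\U)=0$. By (iii), each set lies in $\min\U$ with probability at most $4\cdot2^{-0.323n}$. By (ii), a set $X$ of size $k=xn$ satisfies
\begin{equation}\label{eq:out}
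\PP(X\notin\U)\le2^{-g(x)n}.
\end{equation}
Since $g(1/2)=0.324$, this handles $\delta_b(\U^c)$.

It remains to bound $\PP(X\in\max\U^c)$ for $|X|=k=xn\le n/2$. Let $u$ be the number of indices $s$ with $r_s\le k+\sqrt n$. These are the indices $1,\dots,u$. In the notation of (iv), we have $\theta_s\le1/2$ for $s\le u$ and $\theta_s\le2^{-\sqrt n}$ for $s>u$. If $u=0$, the probability is at most $(4\cdot2^{-\sqrt n})^{n/2}$, which is less than $2^{-n}$ for large $n$.

Suppose that $u\ge1$, and put
\[
\lambda_u:=-\log_2(1-2^{-u}),\qquad h_u(y):=g(y)+(1-y)\lambda_u .
\]
By (iv) and~\eqref{eq:out},
\[
\PP(X\in\max\U^c)\le2^{-g(x)n}\bigl(1-2^{-u}+4\cdot2^{-\sqrt n}\bigr)^{n-k}=2^{-h_u(x)n+o(n)}.
\]
The definition of $u$ gives $x\ge\rho_u-n^{-1/2}$. The function $h_u$ is Lipschitz. It is non-decreasing on $[\rho_u,1]$, because there $g$ has slope at least $1$, while $\lambda_u\le1$. Hence $h_u(x)\ge h_u(\rho_u)-O(n^{-1/2})$. Finally, $\lambda_1=1$, $\lambda_2>0.415$, $\lambda_3>0.192$ and $\lambda_4>0.093$, so
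\begin{align*}
h_1(\rho_1)&=0.677,\\
h_2(\rho_2)&>0.072+0.605\cdot0.415>0.323,\\
h_3(\rho_3)&>0.222+0.530\cdot0.192>0.323,\\
h_4(\rho_4)&>0.276+0.512\cdot0.093>0.323.
\end{align*}
This proves the first assertion. The second follows from $2^{-0.323}<0.7995$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

\subsection{Antichains with two set sizes}

Griggs, Hartmann, Kalinowski, Leck and Roberts~\cite{GHKLR} asked for the least weight of a maximal antichain on two layers that need not be consecutive, under an additional squashedness condition. Without that condition, the bounds recorded in~\cite[Section 1.2]{HPW} are $2^{-n/2+o(n)}$ and $(4/5)^{n+o(n)}$. The random antichains above use many sizes and do not apply here. The upper bound can nevertheless be improved by substituting Fano planes into the majority family used in~\cite{DSW,HPW}. Substitution of this kind goes back at least to Erd\H os and Lov\'asz~\cite{EL}.

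\begin{proposition}\label{prop:two}
For all sufficiently large $n$, there is a maximal antichain of $2^{[n]}$ with exactly two set sizes and LYM weight at most $0.755^n$.
\end{proposition}

\begin{proof}
Let $h$ be the largest integer with $7(2h-1)\le n$, and place $2h-1$ disjoint Fano planes in $[n]$. Let $\A$ consist of the sets obtained by choosing $h$ of the planes and taking the union of one line from each. Put
\[
\F:=\A\cup\{[n]\setminus A:A\in\A\}.
\]
The members of $\F$ have sizes $3h$ and $n-3h>3h$. Any two members of $\A$ use a common plane and so intersect. Thus no member of $\A$ lies in the complement of another, and $\F$ is an antichain.

Let $X\subseteq[n]$. The Fano plane is not $2$-colourable, so each plane has a line contained in $X$ or a line disjoint from $X$. One of these alternatives holds in at least $h$ planes. Hence $X$ contains a member of $\A$ or is contained in the complement of one, and $\F$ is maximal.

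Since $h=n/14+O(1)$, Stirling's formula gives
\[
L(\F)=\frac{2\binom{2h-1}h7^h}{\binom n{3h}}
=\Bigl(\frac{28\cdot3^3\cdot11^{11}}{14^{14}}\Bigr)^{n/14+o(n)}.
\]
The fourteenth root of the number in parentheses is less than $0.7547$.
\end{proof}

\subsection{Further questions}

\begin{itemize}
\item \emph{Bands of linear width.} The base for $\LL(n;0,\lfloor n/2\rfloor)$ remains undetermined between $0.7593$ and $0.7995$. By~\cite[Proposition 4.14]{HPW}, counting in several layers at once cannot improve the lower bound. Is Lemma~\ref{lem:count} sharp up to a factor $2^{o(n)}$ for every band?

\item \emph{Lower-order factors.} For $n\ge256K2^K$, Theorem~\ref{thm:small} and~\eqref{eq:old} place $2^K\LL(n;0,K)$ between constant multiples of $\sqrt K$ and $K^2$. What is its order of magnitude?

\item \emph{Two sizes.} Is there a maximal antichain with exactly two set sizes and weight $2^{-n/2+o(n)}$?
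\end{itemize}

\end{document}
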